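\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Warm cascades for the forced and dissipated\\ Boltzmann equation of hard spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\small
\parbox{0.85\textwidth}{\textbf{Abstract.}
We study the homogeneous Boltzmann equation for hard spheres when particles are
injected at speeds of order one and removed below a speed $a$ and above a speed
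$b$. For large $b$ we prove that there is exactly one even stationary state, and
that it is close to a Maxwellian, as predicted by Proment, Onorato, Asinari and
Nazarenko. We find the sharp asymptotics of its density and temperature. The
proof rests on a new inequality: for every probability measure $f$ with a finite
first moment, the total variation of $Q(f,f)$ is comparable to the distance of
$f$ from the Maxwellians.}
\end{center}

\section{Introduction}

The Boltzmann equation for hard spheres is the basic kinetic model of a rarefied
gas \cite{CIP,Vi02}. In the spatially homogeneous case it reads
$\partial_tf=Q(f,f)$, with
\begin{equation}\label{Q}
Q(f,f)(v)=\int_{\R^3\times\Sp}|v-w|\,\big[f(v')f(w')-f(v)f(w)\big]\dd w\dd\omega .
\end{equation}
In \eqref{Q}, $\mathrm d\omega$ is the uniform probability on the unit sphere, and
\[
v'=\frac{v+w}2+\frac{|v-w|}2\,\omega,\qquad w'=\frac{v+w}2-\frac{|v-w|}2\,\omega .
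\]
Collisions conserve mass, momentum and energy, and an isolated gas relaxes to a
multiple of a Maxwellian
\[
M_{u,T}(v)=(2\pi T)^{-3/2}\exp\Big\{-\frac{|v-u|^2}{2T}\Big\}.
\]

Much less is known when the gas is open, so that mass and energy are forced to
flow through a wide range of speeds. In wave turbulence such fluxes are carried
by power laws, the Kolmogorov--Zakharov spectra \cite{ZLF}. Formal solutions of
this kind were found for the Boltzmann equation by Kats, Kontorovich, Moiseev and
Novikov \cite{KKMN}. For hard spheres they are $|v|^{-7/2}$ and $|v|^{-9/2}$.
However, the collision integral diverges on them, and their fluxes have the wrong
sign \cite{POAN}. This leaves open what the stationary states of an open gas are.

Proment, Onorato, Asinari and Nazarenko \cite{PNAO,POAN} studied this question
for isotropic densities, with a narrow source and with a filter that removes all
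particles which are too slow or too fast. We use their model, with isotropy
relaxed to evenness, that is, invariance under $v\mapsto-v$.

\begin{defi}[Stationary states]\label{def}
Let $0<a\le 1/2$, $b\ge2$ and $\Omega=\{a\le|v|\le b\}$. Let $S$ be an even
probability measure without atoms, carried by $\{1\le|v|\le2\}$. A stationary
state with injection rate $\eta>0$ is an even, finite, non negative measure $f$,
carried by $\Omega$, such that
\begin{equation}\label{stat}
Q(f,f)+\eta S=0\qquad\text{on }\Omega .
\end{equation}
\end{defi}

The simulations of \cite{PNAO,POAN} showed no power law. They showed slightly
perturbed Maxwellians, which are called \emph{warm cascades}. The authors asked
why this is so, and how exactly the density $\rho$ and the temperature $T$ are
related to the fluxes and to the scales $a$, $b$. They obtained predictions by
replacing $Q$ with a differential operator and by a qualitative matching
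argument. To our knowledge, no rigorous answer has been given.

Our main result (Theorem \ref{main}) answers both questions for the Boltzmann
operator itself, in the limit $b\to\infty$ of a wide range. The stationary state
exists, it is unique, and it differs from $\rho M_{0,T}$ by a fraction
$O(a^3T^{-3/2})$ of its mass. The flux of particles towards low speeds and the
flux of energy towards high speeds are asymptotic, respectively, to
\begin{equation}\label{fluxes}
\frac4{3\pi}\,\frac{\rho^2a^3}{T}
\qquad\text{and}\qquad
\sqrt{\frac2\pi}\;\frac{\rho^2b^4}{\sqrt T}\,e^{-b^2/(2T)} .
\end{equation}
In particular
\[
T\sim\frac{b^2}{2\log(b^5/a^3)} .
\]
This confirms the picture of \cite{PNAO,POAN}, but not their formulas. For
instance, in the differential model the energy flux contains the factor
$e^{-b^2/T}$, which is the square of the one in \eqref{fluxes}.

The difficulty is that neither the temperature nor any closeness to equilibrium
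is known in advance. What \eqref{stat} gives directly is the total variation of
$Q(f,f)$, which equals $2\eta$. We show (Theorem \ref{coer}) that this quantity
alone controls the distance from the Maxwellians, linearly and with a universal
constant. The classical estimates of the distance from equilibrium use instead
the entropy dissipation, together with bounds on moments, regularity or
positivity \cite{De,Vi03}. The spectral theory of the linearized operator in
$L^1$ \cite{Mo,GMM} requires weights which grow faster than $|v|^2$, and the
theory of measure solutions \cite{LM} requires finite energy. Theorem \ref{coer}
has none of these hypotheses. It does depend on the collision kernel, and we
show that its analogue fails for some Maxwellian kernels.

Stationary cascades occur in several other kinetic models, such as inelastic
gases \cite{BM} and the wave kinetic equation \cite{CDG}. There the flux is
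carried by a power law. For elastic hard spheres it is carried by a small
correction to a Maxwellian.

\section{Preliminary results}

We first fix the notation and collect the properties of $Q$ that we need. For a
signed measure $h$ on $\R^3$, we write $\|h\|$ for its total variation, and
$\|h\|_1=\int\jb v\dd|h|$, where $\jb v=(1+|v|^2)^{1/2}$. The set of probability
measures with $\|f\|_1<\infty$ is $\cP$. We set $M_{u,0}=\delta_u$, $M=M_{0,1}$
and $B_r=\{|v|<r\}$. The letters $c$, $C$ denote positive universal constants,
and $x\asymp y$ means $cy\le x\le Cy$.

Let $\sigma_{v,w}$ be the uniform probability on the sphere with diameter
$[v,w]$. The symmetric bilinear extension of \eqref{Q} to measures is
\[
Q(g,h)=Q^+(g,h)-\tfrac12(\nu_g\,h+\nu_h\,g),
\]
where
\[
Q^+(g,h)=\iint|v-w|\,\sigma_{v,w}\dd g(v)\dd h(w),\qquad
\nu_h(v)=\int|v-w|\dd h(w).
\]
We put $\nu=\nu_M$, so that $\nu\asymp\jb v$ and $Q^+(M,M)=\nu M$. Since
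$|v-w|\le\jb v\jb w$,
\begin{equation}\label{bil}
|\nu_h|\le\jb v\|h\|_1,\qquad \|Q(g,h)\|\le2\|g\|_1\|h\|_1 .
\end{equation}
The linearized operator acts on test functions by
\[
L\psi(v)=\int|v-w|\Big(2\int\psi\dd\sigma_{v,w}-\psi(v)-\psi(w)\Big)\dd M(w),
\]
and $\int L\psi\dd h=2\int\psi\dd Q(M,h)$ for bounded Borel $\psi$. Let $\cN$ be
the span of $1,v_1,v_2,v_3,|v|^2$. The following two classical facts are the only
results of kinetic theory that we quote for hard spheres.

\begin{theo}[see \cite{CIP,Vi02}]\label{class}
A) If a probability density $f$ with finite energy satisfies
$f(v')f(w')=f(v)f(w)$ for almost all $(v,w,\omega)$, then $f$ is a Maxwellian.

B) The operator $L$ is self-adjoint in $L^2(M)$, its null space is $\cN$, and it
has a bounded inverse on $\cN^\perp$.
\end{theo}

Let $z$ have law $\sigma_{v,w}$. By Archimedes' theorem, for any unit vector $n$
the variable $z\cdot n$ is uniform on an interval of length $|v-w|$. Hence, for
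every ball $B$ of radius $r$,
\begin{equation}\label{ball}
|Q^+(g,h)|(B)\le2r\,\|g\|\,\|h\| .
\end{equation}
For the same reason, with $E=|v|^2+|w|^2$,
\begin{equation}\label{unif}
|z|^2\ \text{is uniform on the interval of centre $E/2$ and length }
\sqrt{E^2-4(v\cdot w)^2}.
\end{equation}
This gives Bobylev's form \cite{Bo97} of the Povzner inequality: for convex $\Psi$,
\begin{equation}\label{pov}
\int\Psi(|z|^2)\dd\sigma_{v,w}(z)\le\int_0^1\Psi(tE)\dd t .
\end{equation}

Next we recall Carleman's representation \cite{Ca}. The measure
$|y-w|\sigma_{y,w}$ is the image of $\pi^{-1}((y-w)\cdot n)_+$ times the surface
measure of $\Sp$ under the map $n\mapsto w+((y-w)\cdot n)n$. Let $g\ge0$, and
suppose that for each $n$ the image of $g$ under $y\mapsto y\cdot n$ has a
density $g_n$. Integrating in $y$ and using polar coordinates around $w$, we find
\begin{equation}\label{carl}
Q^+(g,\delta_w)=\frac{g_n(z\cdot n)}{\pi|z-w|}\dd z,\qquad n=\frac{z-w}{|z-w|}.
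\end{equation}

To $f\in\cP$ we associate the Markov kernel
\[
K_f(v,\cdot)=Q^+(\delta_v,f)/\nu_f(v).
\]
The denominator vanishes only if $f=\delta_v$, and then we set
$K_f(v,\cdot)=\delta_v$. We write $K_f\psi$ for the action on functions and $gK_f$
for the action on measures. Two collisions are known to have a regularizing
effect \cite{Ab,LM}. We need the following form of this fact.

\begin{lem}\label{two}
A) If $f\in\cP$ and $\nu_f(v)>0$, then $K_f^2(v,\cdot)$ has the density
\begin{equation}\label{dens}
p_f(v,z)=\frac1{\pi\nu_f(v)}\iint\frac{\operatorname{av}_\Gamma(1/\nu_f)}{|z-w_2|}
\dd f(w_1)\dd f(w_2).
\end{equation}
Here $\operatorname{av}_\Gamma$ is the average over the circle $\Gamma$ in which
the plane through $z$ orthogonal to $z-w_2$ cuts the sphere with diameter
$[v,w_1]$. The integrand is zero if $z=w_2$, or if the intersection is not a
circle of positive radius.

B) Let $f_j\in\cP$ not be Dirac masses, and assume that $f_j\to f\in\cP$ weakly
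and $\nu_{f_j}\to\nu_f$ uniformly. Let $g_j\to g$ weakly be finite positive
measures, with $\nu_f>0$ $g$-almost everywhere. Then
$\|g_jK_{f_j}^2-gK_f^2\|\to0$.
\end{lem}

Here and below, weak convergence is tested on bounded continuous functions.

\begin{proof}
We have
\[
\nu_f(v)K_f^2(v,\cdot)=\iint Q^+\big(|v-w_1|\,\nu_f^{-1}\sigma_{v,w_1},\,\delta_{w_2}\big)
\dd f(w_1)\dd f(w_2).
\]
The projection of $|v-w_1|\nu_f^{-1}\sigma_{v,w_1}$ on $n$ has as density at $t$
the average of $1/\nu_f$ over the circle cut by the plane $\{y\cdot n=t\}$. So
A) follows from \eqref{carl}.

In B) we may assume that $g_j$ and $g$ are probabilities. By Skorokhod's theorem
we can realize triples $(v,w_1,w_2)$ with laws $g_j\otimes f_j\otimes f_j$ which
converge almost surely to a triple with law $g\otimes f\otimes f$. Fix $z$. The
conditions under which the integrand of \eqref{dens} is not zero are open, and
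$\Gamma$ depends continuously on the triple where they hold. By Fatou's lemma,
the lower limit of the densities of $g_jK_{f_j}^2$ at $z$ is at least the density
of $gK_f^2$ at $z$. All these densities have integral one, so they converge in
$L^1$.
\end{proof}

\section{Distance from the Maxwellian equilibria}

For $f\in\cP$ define
\[
d(f)=\inf_{u\in\R^3,\;T\ge0}\ \int\big(\sqrt T+|v-u|\big)\dd|f-M_{u,T}| .
\]
The weight is comparable to the collision frequency of $M_{u,T}$. Both $d(f)$ and
$\|Q(f,f)\|$ are invariant under translations and homogeneous of degree one under
dilations. For all $u$ and $T$,
\begin{equation}\label{minnu}
\min\nu_f\le\nu_f(u)\le\sqrt{3T}+\int|v-u|\dd|f-M_{u,T}| .
\end{equation}
Thus, if $d(f)=0$ and $f$ is not a Dirac mass, $T$ stays away from zero along a
minimizing sequence. Then $f$ is a limit in norm of Maxwellians, and so it is a
Maxwellian.

A formal computation explains why $\|Q(f,f)\|$ can control $d(f)$ even though the
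norm does not see the energy. A very fast particle sees the gas at rest. Its
linearized dynamics is then governed by $2K_0-I$, where
$K_0(v,\cdot)=K_{\delta_0}(v,\cdot)=\sigma_{v,0}$. Under $\sigma_{v,0}$ the ratio
$x=|z|/|v|$ has density $2x$ on $(0,1)$, and it is also the cosine of the angle
between $z$ and $v$. If $Y_\ell$ is a spherical harmonic of degree $\ell$ and
$P_\ell$ is the Legendre polynomial, $2K_0$ therefore multiplies
$|v|^sY_\ell$ by
\[
4\int_0^1x^{s+1}P_\ell(x)\dd x .
\]
For $\operatorname{Re}s\ge0$ this number equals one only if $(\ell,s)=(0,2)$ or
$(1,1)$. These two modes are energy and momentum, so no new invariant appears at
infinity.

\begin{theo}\label{coer}
There are universal constants $c,C>0$ such that, for every $f\in\cP$,
\begin{equation}\label{coereq}
c\,d(f)\le\|Q(f,f)\|\le C\,d(f).
\end{equation}
In particular, the only solutions of $Q(f,f)=0$ in $\cP$, of finite or infinite
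energy, are the Maxwellians and the Dirac masses.
\end{theo}

The proof requires two lemmas. The first one is a qualitative version of the
theorem, and the second one is its linearized version.

\begin{lem}\label{qual}
Let $f_j\in\cP$ satisfy $\min\nu_{f_j}=\nu_{f_j}(0)=1$ and $\|Q(f_j,f_j)\|\to0$.
Then a subsequence converges, in the norm $\|\cdot\|_1$, to some $M_{u,T}$ with
$T>0$.
\end{lem}

\begin{lem}\label{lin}
For every signed measure $h$ with $\|h\|_1<\infty$ there is $\chi\in\cN$ such that
\[
\|h-\chi M\|_1\le C\,\|Q(M,h)\| .
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{qual}]
We start with a bound on the tails. Let $f\in\cP$ with $\int|v|\dd f=1$, and put
$\tau(R)=\int_{|v|>R}|v|\dd f$. We claim that
\begin{equation}\label{tail}
\tau(2R)\le6\,\|Q(f,f)\|+\frac{11}R\,\tau(R/2),\qquad R\ge1 .
\end{equation}
Let $\Phi(x)=\min(x,1)$ and $\varphi(v)=\Phi(|v|^2/R^2)$. The function
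$\bar\Phi(x)=2\int_0^1\Phi(tx)\dd t$ is increasing and equals
$\Phi(x)+(1-1/x)_+$. Let $x\ge y$ be the two numbers $|v|^2/R^2$, $|w|^2/R^2$. By
\eqref{pov} applied to $-\Phi$,
\[
2\int\varphi\dd\sigma_{v,w}-\varphi(v)-\varphi(w)
\ge\bar\Phi(x+y)-\Phi(x)-\Phi(y)\ge\tfrac34\one_{x>4}-\sqrt y\;\one_{x>1/2}.
\]
Indeed, the middle term vanishes for $x\le1/2$, and otherwise we use
$\bar\Phi(x+y)\ge\bar\Phi(x)$ and $\Phi(y)\le\sqrt y$. We integrate against
$|v-w|\dd f\dd f$. In the positive term we use $\nu_f(v)\ge|v|-1\ge|v|/2$ for
$|v|>2R$, and in the negative term $|v-w|\le2\max(|v|,|w|)$. This gives
$2\|Q(f,f)\|\ge\frac38\tau(2R)-\frac4R\tau(R/2)$, and \eqref{tail} follows.

By \eqref{tail}, $|v|$ is uniformly integrable with respect to the $f_j$. Along a
subsequence, $f_j\to f$ weakly with convergence of the first moments. Hence
$\nu_{f_j}\to\nu_f$ uniformly, and $g_j=\nu_{f_j}f_j$ converges weakly to
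$g=\nu_ff$. Moreover $\nu_f\ge\max(1,|v|-1)\ge\jb v/3$. Since
$Q(f_j,f_j)=g_jK_{f_j}-g_j$, we have
\[
\|g_jK_{f_j}^2-g_j\|\le2\|Q(f_j,f_j)\|\to0 .
\]
Lemma \ref{two} shows that $g_j\to gK_f^2$ in norm. Therefore $g=gK_f^2$ and
$\|f_j-f\|_1\to0$. By \eqref{bil}, $Q(f,f)=0$.

It remains to identify $f$. By \eqref{tail}, $\tau(2R)\le11\,\tau(R/2)/R$, so that
all moments of $f$ are finite. By \eqref{dens} and $\nu_f\ge1$, the measure
$g=gK_f^2$ has a density bounded by $\pi^{-1}|\cdot|^{-1}*f$. This function
belongs to $L^2+L^\infty$, and $g$ is integrable, so $f\le g\in L^2$. With the
moment bounds, this gives $\int g\,|\log f|\dd v<\infty$.

Now we can apply Boltzmann's argument. Write $F=f(v)f(w)$, $F'=f(v')f(w')$ and
$\mathrm d\mu=|v-w|\dd v\dd w\dd\omega$. Since $Q^+(f,f)=g$, the integral
$\int F\log(F'/F)\dd\mu$ converges absolutely and is zero. Also
$\int F'\dd\mu=\int F\dd\mu$. Hence
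\[
\int_{\{F>0\}}\Big(F'-F-F\log\frac{F'}F\Big)\dd\mu+\int_{\{F=0\}}F'\dd\mu=0 .
\]
Both integrands are non negative, so $F'=F$ almost everywhere. We conclude by
Theorem \ref{class} A).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lin}]
We prove first the following dual statement.

\smallskip\noindent
$(*)$ \emph{If $\varphi$ is Borel, $|\varphi|\le1$ and $\nu\varphi\perp\cN$ in
$L^2(M)$, there is a Borel function $\psi$ with $|\psi|\le C$ and
$L\psi=\nu\varphi$ at every point.}
\smallskip

Put $K=K_M$. The measure $K(v,\cdot)$ is the average of $\sigma_{v,w}$ with
respect to the probability
\begin{equation}\label{avg}
|v-w|\dd M(w)/\nu(v)\le C\jb w\dd M(w).
\end{equation}

\emph{Step 1: a solution with Gaussian growth.}
Theorem \ref{class} B) gives a solution with $\|\psi\|_{L^2(M)}\le C$. The
equation can be written as
\begin{equation}\label{eqpsi}
\psi(v)=2K\psi(v)-\frac1{\nu(v)}\int|v-w|\psi(w)\dd M(w)-\varphi(v).
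\end{equation}
By \eqref{carl}, $K(v,\cdot)$ has a density bounded by
$Ce^{-(z\cdot n)^2/2}/|z-v|$, with $n=(z-v)/|z-v|$. Moreover
$|z|^2\le|v|^2+(z\cdot n)^2$. The Cauchy--Schwarz inequality and polar
coordinates around $v$ give
\[
|K\psi(v)|^2\le Ce^{|v|^2/2}\int\frac{e^{-(z\cdot n)^2/2}}{|z-v|^2}\dd z\le Ce^{|v|^2/2}.
\]
The right-hand side of \eqref{eqpsi} does not change if $\psi$ is modified on a
null set. So we may assume that \eqref{eqpsi} holds everywhere, and then
\begin{equation}\label{start}
|\psi|\le Ce^{|v|^2/4},\qquad|\psi-2K\psi|\le C .
\end{equation}
Since $L$ vanishes on $\cN$, it is enough to show that $\psi$ is within $C$ of
an element of $\cN$.

Let $\Pi$ be the projection, on each sphere $|v|=r$, onto the harmonics of degree
$0$ and $1$. It is an average over rotations with a bounded weight, so it commutes
with $K$. Thus $\Pi\psi$ and $\psi^\perp=\psi-\Pi\psi$ both satisfy \eqref{start}.

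\emph{Step 2: $\psi^\perp$ is bounded.}
For a locally bounded Borel function $\zeta$, let $\zeta_\ell(r)$ be the component
of degree $\ell$ of $\zeta(r\,\cdot)$ in $L^2(\mathrm d\omega)$. By the
Funk--Hecke formula,
\begin{equation}\label{FH}
(2K_0\zeta)_\ell(r)=\int_0^14xP_\ell(x)\,\zeta_\ell(xr)\dd x .
\end{equation}
For $\ell=2$ we have $\int_0^14x|P_2(x)|\dd x=5/6$. For $\ell\ge3$ we have
$\int_0^1P_\ell^2\dd x\le1/7$, so that
\[
\sum_{\ell\ge3}\|(2K_0\zeta)_\ell(r)\|_{L^2}^2
\le\frac17\int_0^116x^2\sum_{\ell\ge3}\|\zeta_\ell(xr)\|_{L^2}^2\dd x
\le\frac{16}{21}\,\sup_{s\le r}\sum_{\ell\ge3}\|\zeta_\ell(s)\|_{L^2}^2 .
\]
Both $5/6$ and $\sqrt{16/21}$ are less than $7/8$. Next, \eqref{dens} gives
$p_{\delta_0}(v,z)\le\one_{|z|\le|v|}/(\pi|v||z|^2)$, whence
$|K_0^2\zeta(v)|\le4\sup_{s\le|v|}\|\zeta(s\,\cdot)\|_{L^2}$. Combining these
bounds, we can fix an even integer $m$ such that, for all $v$,
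\begin{equation}\label{contr}
|(2K_0)^m\psi^\perp(v)|\le32\Big(\frac78\Big)^{m-2}\sup_{|z|\le|v|}|\psi^\perp(z)|
\le\frac14\sup_{|z|\le|v|}|\psi^\perp(z)| .
\end{equation}

We now compare $K^m$ with $K_0^m$. Let
$\vartheta(v)=\|K^m(v,\cdot)-K_0^m(v,\cdot)\|$. A rotation and a dilation turn
$v$ into a fixed unit vector and $M$ into $M_{0,|v|^{-2}}$, which tends to
$\delta_0$. Hence Lemma \ref{two} B), used $m/2$ times, shows that
$\vartheta(v)\to0$ as $|v|\to\infty$.

For $\delta>0$ put $U=1+\delta e^{|v|^2/4}$ and $N=\sup|\psi^\perp|/U$, which is
finite. We have $U(z)\le U(v)X(z)$, with $X(z)=\max(1,e^{(|z|^2-|v|^2)/4})$. By
\eqref{avg} and $|z|^2\le E$, we have $Ke^{|\cdot|^2/3}\le Ce^{|\cdot|^2/3}$. So
the integrals of $X^{4/3}$ with respect to $K^m(v,\cdot)$ and $K_0^m(v,\cdot)$ are
at most $C$. By H\"older's inequality,
\[
|K^m\psi^\perp(v)-K_0^m\psi^\perp(v)|\le C\,\vartheta(v)^{1/4}N\,U(v).
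\]
From \eqref{start} we get $|\psi^\perp-(2K)^m\psi^\perp|\le C$. Together with
\eqref{contr}, this gives $|\psi^\perp|\le C+\frac12NU$ outside a ball which does
not depend on $\delta$ or $\varphi$. Inside this ball $|\psi^\perp|\le C$ by
\eqref{start}. Hence $N\le C$, and we let $\delta\to0$.

\emph{Step 3: $\Pi\psi$ has polynomial growth.}
By \eqref{pov},
\[
2\int\jb z^{5/2}\dd\sigma_{v,w}\le\frac89\,\frac{(1+E)^{9/4}}E,\qquad
2\int e^{|z|^2/4}\dd\sigma_{v,w}\le\frac8E\,e^{E/4}.
\]
Let $V=\jb v^{5/2}+\delta e^{|v|^2/4}$. By \eqref{avg} and dominated convergence,
$2KV\le\frac9{10}V$ outside a ball independent of $\delta$. By \eqref{start}, the
finite number $N=\sup|\Pi\psi|/V$ satisfies $N\le C+\frac9{10}N$. Letting
$\delta\to0$, we obtain $|\Pi\psi|\le C\jb v^{5/2}$.

\emph{Step 4: lowering the exponent.}
Let $q\in\{5/2,3/2,1/2\}$ and $q'=\max(q-1,0)$. Consider a function
$\zeta(z)=\phi_0(|z|)+\phi_1(|z|)\cdot z/|z|$ such that
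\begin{equation}\label{hypz}
|\zeta|\le C\jb v^q,\qquad|\zeta-2K\zeta|\le C .
\end{equation}
We claim that $|\zeta-\chi|\le C\jb v^{q'}$ for some $\chi\in\cN$ with
coefficients bounded by $C$.

Let $r=|v|\ge1$, $|w|\le r/2$, and let $z$ have law $\sigma_{v,w}$. By
\eqref{unif}, $y=|z|^2$ is uniform on an interval which contains $[|w|^2,r^2]$
and is contained in $[0,r^2+|w|^2]$. Its law has density at most $C/r^2$, and it
is within $C|w|^2/r^2$, in total variation, of the law for $w=0$. Since
$(z-v)\cdot(z-w)=0$, and since $\sigma_{v,w}$ is symmetric about the axis $v+w$,
the mean of $z$ given $y$ is
\[
(y+v\cdot w)\,\frac{v+w}{|v+w|^2}=\frac{y\,v}{r^2}+O(|w|).
\]
Consequently
\[
\Big|\int\zeta\dd\sigma_{v,w}-K_0\zeta(v)\Big|
\le C\,\frac{|w|^2}{r^2}\,r^q+\frac{C|w|}{r^2}\int_0^{2r^2}\frac{r^q}{\sqrt y}\dd y
\le C|w|\,r^{q-1}.
\]
For $|w|>r/2$ the left-hand side is at most $C\jb w^q$, and by \eqref{avg} these
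$w$ contribute $O(1/r)$ to the average. Thus $|K\zeta-K_0\zeta|\le C\jb v^{q-1}$,
and $|\zeta-2K_0\zeta|\le C\jb v^{q'}$. By \eqref{FH} this means that, for
$\ell=0,1$,
\[
\phi_\ell(r)=4r^{-\ell-2}Z_\ell(r)+F_\ell(r),\qquad
Z_\ell(r)=\int_0^rs^{\ell+1}\phi_\ell(s)\dd s,\qquad|F_\ell(r)|\le C\jb r^{q'} .
\]
Then $(r^{-4}Z_\ell)'=r^{\ell-3}F_\ell$ almost everywhere, so that for $r\ge1$
\[
\phi_\ell(r)=F_\ell(r)+4r^{2-\ell}\Big(Z_\ell(1)+\int_1^rs^{\ell-3}F_\ell(s)\dd s\Big).
\]
Note that $q'\ne2-\ell$. If $q'>2-\ell$, then $\phi_\ell=O(r^{q'})$. If
$q'<2-\ell$, the integral converges at infinity, and
$\phi_\ell=c_\ell\,r^{2-\ell}+O(r^{q'})$ with $|c_\ell|\le C$. The corresponding
terms $c_0|v|^2$ and $c_1\cdot v$ of $\zeta$ belong to $\cN$. This proves the
claim.

Since $L\chi=0$, the function $\chi-2K\chi$ is bounded. So $\zeta-\chi$ satisfies
\eqref{hypz} with $q'$ in place of $q$. Starting from $\Pi\psi$ and applying the
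claim three times, we find that $\Pi\psi$ is within $C$ of an element of $\cN$.
With Step 2, this proves $(*)$.

\emph{Step 5: duality.}
Fix a basis $(\chi_i)$ of $\cN$, and bounded functions $\varphi_i$ with
$\int\nu\varphi_i\chi_j\dd M=\delta_{ij}$. Put
$\chi=\sum_i\chi_i\int\nu\varphi_i\dd h$. For Borel $\varphi$ with
$|\varphi|\le1$, the function
$\tilde\varphi=\varphi-\sum_i\varphi_i\int\nu\varphi\chi_i\dd M$ is bounded by $C$,
and $\nu\tilde\varphi\perp\cN$. By $(*)$, $\nu\tilde\varphi=L\psi$ with
$|\psi|\le C$. Therefore
\[
\int\nu\varphi\dd(h-\chi M)=\int\nu\tilde\varphi\dd h=2\int\psi\dd Q(M,h)\le C\|Q(M,h)\|.
\]
The lemma follows by taking the supremum over $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coer}]
For the upper bound, write $Q(f,f)=Q(f-M_{u,T},f+M_{u,T})$. Then use
$|v-w|\le|v-u|+|w-u|$, the second inequality in \eqref{minnu}, and
$\|f-M_{u,T}\|\le2$.

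Suppose that the lower bound is false. Then there are $f_j\in\cP$ with
$d_j=d(f_j)>0$ and $\|Q(f_j,f_j)\|=o(d_j)$. After a translation and a dilation,
$\min\nu_{f_j}=\nu_{f_j}(0)=1$. Comparing with $\delta_0$ gives $d_j\le1$. Hence
Lemma \ref{qual} applies, and $d_j\to0$ along a subsequence.

Choose $(u_j,T_j)$ for which the integral defining $d(f_j)$ is at most $2d_j$. By
\eqref{minnu}, $T_j\ge c$ for large $j$. After a second translation and dilation
we may thus assume that $(u_j,T_j)=(0,1)$, and still $d_j\to0$. The measure
$h_j=f_j-M$ satisfies $\|h_j\|_1\le2d_j$. By \eqref{bil},
\[
2\|Q(M,h_j)\|\le\|Q(f_j,f_j)\|+8d_j^2=o(d_j).
\]
Lemma \ref{lin} gives $\chi_j\in\cN$ with $\|h_j-\chi_jM\|_1=o(d_j)$. Since $h_j$
has zero mass, we may take $\int\chi_j\dd M=0$. Then
$\chi_j=p_j\cdot v+t_j(|v|^2-3)/2$, with $|p_j|+|t_j|\le Cd_j$. By Taylor's formula
$\|M_{p_j,1+t_j}-M-\chi_jM\|_1\le Cd_j^2$. Hence
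$d_j\le C\|f_j-M_{p_j,1+t_j}\|_1=o(d_j)$, which is impossible.
\end{proof}

\begin{rem}
In \eqref{coereq} one cannot use the Maxwellian with the same energy as $f$. For
$f=(1-\delta)M+\delta M_{0,1/\delta}$ we have $\|Q(f,f)\|=O(\sqrt\delta)$, while
that Maxwellian tends to $M_{0,2}$ as $\delta\to0$. Note also that our constant
$c$ comes from compactness and is not explicit.
\end{rem}

\section{Convergence of the stationary states to a Maxwellian}

The expressions \eqref{fluxes} are easy to guess. If $f$ were equal to
$\rho M_{0,T}$, collisions would create particles outside $\Omega$ with density
$\rho^2\nu_{M_{0,T}}M_{0,T}$. For $a^2\ll T\ll b^2$, the mass of this density on
$\{|v|<a\}$ and its energy on $\{|v|>b\}$ are asymptotic to the two quantities in
\eqref{fluxes}. Almost all particles leave through $B_a$, each with mean energy
$\frac35a^2$. The energy per injected particle which must leave at high speeds is
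therefore
\[
\cE=\int|v|^2\dd S-\frac35a^2 .
\]
The next theorem justifies this computation.

\begin{theo}\label{main}
For all $a$, $b$, $S$, $\eta$ as in Definition \ref{def} there exists a stationary
state. There are universal constants $b_0$ and $C$ such that, for $b\ge b_0$, the
stationary state $f$ is unique, and there is $T>0$ with
\begin{equation}\label{close}
\|f-\rho M_{0,T}\|\le C\rho\,\frac{a^3}{T^{3/2}},\qquad\rho=\|f\| .
\end{equation}
As $b\to\infty$, uniformly in $a$, $S$ and $\eta$, we have $a^2/T\to0$ and
\begin{equation}\label{laws}
\eta\sim\frac4{3\pi}\,\frac{\rho^2a^3}T,\qquad
\eta\,\cE\sim\sqrt{\frac2\pi}\;\frac{\rho^2b^4}{\sqrt T}\,e^{-b^2/(2T)} .
\end{equation}
Consequently, with $\Lambda=\log(b^5/a^3)$,
\begin{equation}\label{temp}
\frac{b^2}{2T}=\Lambda-\frac12\log\Lambda+\log\frac{3\sqrt\pi}{4\cE}+o(1).
\end{equation}
\end{theo}

The proof uses the weight $W=e^{|v|^2/3}$ and the norms
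$[h]_\pm=\int\jb v^{\pm1}W\dd|h|$. By \eqref{pov},
\[
|v-w|\int W\dd\sigma_{v,w}\le\sqrt{2E}\,\min(1,3/E)\,e^{E/3}\le C\jb v^{-1}W(v)W(w).
\]
This gives the first of the inequalities
\begin{equation}\label{W}
\int W\dd|Q^+(h,g)|\le C\,[h]_-[g]_+,\qquad
[h]_-\le R^{-2}[h]_++e^{R^2/3}\|h\|\quad(R>0).
\end{equation}
The second one follows by splitting the integral at $|v|=R$. We also note that,
for even $f\in\cP$, the inequality $|v-w|+|v+w|\ge2\max(|v|,|w|)$ implies
\begin{equation}\label{even}
\nu_f(v)\ge\max\Big(|v|,\int|w|\dd f\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
If $f$ is stationary with rate $\eta$, then $\lambda f$ is stationary with rate
$\lambda^2\eta$. We may therefore take $\rho=1$ and regard $\eta>0$ as an unknown.

\emph{Step 1: existence.}
Let $s(r)$ be the supremum of $S(B)$ over the open balls $B$ of radius $r$. Since
$S$ has no atoms, $s(r)\to0$ as $r\to0$. Let $\mathcal X$ be the set of even
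probabilities $f$ on $\Omega$ such that $a\,f(B)\le2r+2b\,s(r)$ for all $r$ and all
such balls. It contains $S$, it is convex and weakly compact, and its elements
have no atoms. For $f\in\mathcal X$ put
\[
\eta_f=Q^+(f,f)(\Omega^c)\le2b,\qquad
\mathcal F(f)=f+\frac1{2b}\big(\one_\Omega\,Q(f,f)+\eta_fS\big).
\]
By \eqref{even}, $a\le\nu_f\le2b$ on $\Omega$. Hence $\mathcal F(f)$ is an even
probability on $\Omega$, and by \eqref{ball}
\[
\mathcal F(f)(B)\le\Big(1-\frac a{2b}\Big)f(B)+\frac{2r+2b\,s(r)}{2b}.
\]
So $\mathcal F$ maps $\mathcal X$ into itself. For continuous $\varphi$, the
function $|v-w|\int_\Omega\varphi\dd\sigma_{v,w}$ is continuous outside
$\{w=-v\}$, which is a null set for $f\otimes f$. Thus $\mathcal F$ is weakly
continuous. The Schauder--Tychonoff theorem gives a fixed point $f$, which solves
\eqref{stat} with $\eta=\eta_f$. If $\eta_f$ were zero we would have $Q(f,f)=0$,
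and this is excluded by Theorem \ref{coer}.

From now on we consider any sequence of parameters with $b\to\infty$, and any
corresponding stationary states of mass one. Limits are taken along this sequence.

\emph{Step 2: closeness to a Maxwellian.}
Let $D$ be the restriction of $Q^+(f,f)$ to $\Omega^c$, so that
$Q(f,f)=D-\eta S$. Write $D=D_-+D_+$, with $D_-$ carried by $B_a$ and $D_+$ by
$\{b<|v|\le\sqrt2\,b\}$. Conservation of mass and energy gives
\begin{equation}\label{bal}
\|D\|=\eta,\qquad\int|v|^2\dd D=\eta\int|v|^2\dd S .
\end{equation}
As in Fj\o rtoft's argument \cite{Fj,POAN}, it follows that
\begin{equation}\label{fj}
\tfrac38\eta\le b^2\|D_+\|\le4\eta,\qquad\|D_-\|\sim\eta .
\end{equation}
By \eqref{ball}, $\|D_-\|\le2a\le1$, so that eventually $\eta\le2$. Moreover, for
every convex $\Psi$,
\begin{equation}\label{conv}
\int\Psi(|v|^2)\dd Q(f,f)\ge0 .
\end{equation}
Indeed, by \eqref{bal} we may subtract from $\Psi$ the affine function which
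agrees with it at $a^2$ and $b^2$. The integrand is then non positive on $\Omega$
and non negative outside.

Let $m_k=\int|v|^k\dd f$. By \eqref{fj}, \eqref{pov} and \eqref{even},
\begin{align*}
\Big(\frac38b^2-16\Big)\eta\le\int|v|^4\dd Q(f,f)
&\le\iint|v-w|\Big(\frac23|v|^2|w|^2-\frac{|v|^4+|w|^4}6\Big)\dd f\dd f\\
&\le\frac43m_2m_3-\frac13m_5\le Cm_1^5 .
\end{align*}
The last step uses $m_2m_3\le m_1^{5/4}m_5^{3/4}$ and Young's inequality. Since
$\eta^5\le16\eta$, we obtain $\eta\le Cb^{-2/5}m_1$.

As $\|Q(f,f)\|=2\eta$, Theorem \ref{coer} provides $u$ and $T$ with
\[
\int(\sqrt T+|v-u|)\dd|f-M_{u,T}|\le C\eta .
\]
By \eqref{even} and \eqref{minnu}, $m_1\le\sqrt{3T}+C\eta$. Hence $T>0$ and
$\eps=\eta/\sqrt T\to0$. Since $f$ is even, $\|M_{u,T}-M_{-u,T}\|\le C\eps$. So
$|u|\le C\eps\sqrt T$, and we may take $u=0$.

We now measure velocities in units of $\sqrt T$, and keep the names $f$, $S$, $D$,
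$\Omega$. The rate $\eta$ becomes $\eps$, and the radii of $\Omega$ become
$\alpha=a/\sqrt T$ and $\beta=b/\sqrt T$. The source is carried by
$\{\beta/b\le|v|\le2\beta/b\}$. Relations \eqref{bal}--\eqref{conv} hold with
$\eps$ in place of $\eta$. The measure $h=f-M$ satisfies
\begin{equation}\label{h}
\|h\|_1\le C\eps\to0 .
\end{equation}
Since $h=-M$ outside $\Omega$, it follows that $\alpha\to0$ and $\beta\to\infty$.
With $G=Q^+(h,f+M)$ we have $Q^+(f,f)=\nu M+G$, and therefore
\begin{equation}\label{eqh}
D=\nu M+G\ \text{ on }\Omega^c,\qquad
\nu h=G-\nu_hf+\eps S\ \text{ on }\Omega .
\end{equation}

\emph{Step 3: the flux of particles.}
By \eqref{ball} and \eqref{h}, $|G|(B_\alpha)\le C\alpha\eps=o(\eps)$. Also
$\nu(0)M(0)=\pi^{-2}$. So \eqref{fj} and \eqref{eqh} give
\begin{equation}\label{low}
\eps\sim\frac4{3\pi}\alpha^3,\qquad\int|v|^2\dd D_-\sim\frac35\alpha^2\eps .
\end{equation}
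This proves \eqref{close} and the first relation in \eqref{laws}.

\emph{Step 4: a Gaussian moment.}
For $0\le\theta\le1/3$ let $I(\theta)=\int e^{\theta|v|^2}\dd f$ and
$J(\theta)=\int|v|e^{\theta|v|^2}\dd f$. They are finite and continuous, because
$f$ has compact support. For $x\ge0$ and $N>0$ we have
$\int_0^1e^{tx}\dd t\le e^N+e^x/N$. By \eqref{even}, \eqref{conv} and \eqref{pov},
\[
J(\theta)\le\iint|v-w|\int_0^1e^{t\theta E}\dd t\dd f\dd f
\le Ce^N+\frac2N\,I(\theta)J(\theta).
\]
The choice $N=4I(\theta)$ gives $J(\theta)\le Ce^{4I(\theta)}$. Now
$\int W\dd M=3^{3/2}<6$. If $I(\theta)\le7$, then
\[
I(\theta)\le3^{3/2}+e^{R^2/3}\|h\|+Ce^{28}/R\le6,
\]
provided $R$ is a large constant and $b$ is large. Since $I(0)=1$, continuity
yields $I(1/3)\le6$. Hence $[f]_+\le C$.

By \eqref{fj} and \eqref{W}, $\eps b^{-2}\le C\|D_+\|\le Ce^{-\beta^2/3}$. We have
$b\le\beta/\alpha$ and $\alpha^3\asymp\eps$, so that
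$\eps\le C\beta^{6/5}e^{-\beta^2/5}$. Setting $\kappa=\beta^2e^{-\beta^2/6}$, we
conclude that, for large $b$,
\begin{equation}\label{small}
\int W\dd S\le e^{\beta^2/60},\qquad\eps\,e^{\beta^2/60}=o(\kappa).
\end{equation}

\emph{Step 5: the flux of energy.}
Outside $\Omega$ we have $h=-M$, and this region contributes at most
$C(\alpha^3+\kappa)$ to $[h]_+$. On $\Omega$ we use \eqref{eqh}, \eqref{W},
\eqref{bil} and \eqref{small}. The result is $[h]_+\le C\kappa+C[h]_-$. Since
$[h]_+$ is finite and $\|h\|=o(\kappa)$, the second inequality in \eqref{W} gives,
in turn,
\begin{equation}\label{hW}
[h]_+\le C\kappa,\qquad[h]_-=o(\kappa).
\end{equation}
For $|v|>\beta$ we have $|v|^2\le\beta^2e^{-\beta^2/3}W$. Therefore
\[
\int_{|v|>\beta}|v|^2\dd|G|\le C\beta^2e^{-\beta^2/3}[h]_-=o\big(\beta^4e^{-\beta^2/2}\big).
\]
Since $\nu(v)\sim|v|$ at infinity, \eqref{bal}, \eqref{low} and \eqref{eqh} give
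\begin{equation}\label{high}
\frac{\eps\,\cE}T\sim\int|v|^2\dd D_+\sim\int_{|v|>\beta}|v|^2\nu\dd M
\sim\sqrt{\frac2\pi}\,\beta^4e^{-\beta^2/2}.
\end{equation}
This is the second relation in \eqref{laws}. Dividing it by the first one, we find
that $X=b^2/(2T)$ satisfies $\sqrt X\,e^X\sim\frac{3\sqrt\pi}{4\cE}\,e^\Lambda$.
This implies \eqref{temp}.

\emph{Step 6: uniqueness.}
Suppose that, along the sequence, there are two stationary states $f_1\ne f_2$ of
mass one, with temperatures $T_1$, $T_2$. We measure velocities for both in units
of $\sqrt{T_1}$. Let $\eps_1=\eps$ and $\eps_2$ be the rescaled rates, and let
$D_1$, $D_2$ be the measures $D$ of the two states. Put $M_1=M$ and
$M_2=M_{0,t}$, where $t=T_2/T_1$, and
\[
h_i=f_i-M_i,\qquad k=h_1-h_2,\qquad\tau=|t-1| .
\]
By \eqref{temp}, $\tau=o(\beta^{-2})$. The weights $W$ of the two systems of units
are thus comparable on $\Omega$, and outside $\Omega$ we have $h_2=-M_2$. So
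$\|h_i\|_1\le C\eps$ and $[h_i]_+\le C\kappa$ for $i=1,2$.

We change $t$ by $O(\eps)$ so as to have $\int e^{-|v|^2}\dd k=0$. This preserves
the bounds just stated. The five functions $1$, $e^{-|v|^2}$, $v_je^{-|v|^2}$ now
have zero integral against $k$, and they separate the measures $\chi M$,
$\chi\in\cN$. Hence Lemma \ref{lin} gives $\|k\|_1\le C\|Q(M,k)\|$. Put
$\tilde D=D_1-D_2$. Then $|\eps_1-\eps_2|\le\|\tilde D\|$ and
\[
2Q(M,k)=\tilde D-(\eps_1-\eps_2)S-2Q(M_1-M_2,h_2)-Q(k,h_1+h_2).
\]
By \eqref{bil} it follows that
\begin{equation}\label{u1}
\|k\|_1\le C\big(\tau\eps+\|\tilde D\|\big).
\end{equation}

Next we subtract the equations \eqref{eqh} of the two states. Let
\[
H=\nu_{M_1}M_1-\nu_{M_2}M_2,\qquad
\tilde G=Q^+(k,f_1+M_1+h_2)+2Q^+(h_2,M_1-M_2).
\]
On $\Omega^c$ we have $\tilde D=H+\tilde G$ and $k=M_2-M_1$, while on $\Omega$
\[
\nu k=\tilde G-(\nu_{M_1}-\nu_{M_2})h_2-\nu_kf_1-\nu_{h_2}(k+M_1-M_2)+(\eps_1-\eps_2)S .
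\]
By \eqref{ball} and \eqref{W},
\begin{equation}\label{uG}
|\tilde G|(B_\alpha)\le C\alpha(\|k\|+\tau\eps),\qquad
\int W\dd|\tilde G|\le C([k]_-+\tau\kappa).
\end{equation}
The region $\Omega^c$ contributes at most $C\tau\beta^2\kappa$ to $[k]_+$.
Absorbing $[k]_-$ and $\eps[k]_+$ as in Step 5, we get
\begin{equation}\label{u2}
[k]_+\le C\big(\tau\beta^2\kappa+\|k\|_1+e^{\beta^2/60}\|\tilde D\|\big).
\end{equation}
By \eqref{high}, $\kappa e^{-\beta^2/3}\asymp\eps/b^2$. For $t$ near $1$ we have
$\partial_t\log(\nu_{M_{0,t}}M_{0,t})=|v|^2/(2t^2)+O(1)$. Hence $H$ has constant
sign on $\{|v|>\beta\}$, and
\begin{equation}\label{uH}
|H|(B_\alpha)\le C\tau\eps,\qquad
|H|(\{|v|>\beta\})\asymp\tau\beta^4e^{-\beta^2/2}\asymp\tau\beta^2\eps/b^2 .
\end{equation}
From \eqref{uG} and \eqref{uH},
\[
\|\tilde D\|\le C\big(\tau\beta^2\eps+\alpha\|k\|+e^{-\beta^2/3}[k]_+\big).
\]
We insert \eqref{u1} and \eqref{u2}, and absorb the terms $o(\|\tilde D\|)$. In
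view of \eqref{small}, this gives
\[
\|\tilde D\|+\|k\|_1\le C\tau\beta^2\eps,\qquad[k]_+\le C\tau\beta^2\kappa .
\]
In particular $\tau>0$, because $f_1\ne f_2$. By \eqref{W} we also have
$[k]_-=o(\tau\beta^2\kappa)$.

Finally, let $s=\int|v|^2\dd S$, so that $\alpha^2\le s\le4\beta^2/b^2$. By
\eqref{bal},
\[
\int(|v|^2-s)\dd\tilde D=0 .
\]
By \eqref{uH}, the contribution of $H$ on $\{|v|>\beta\}$ to this integral has
modulus at least $c\tau\beta^4\eps/b^2$. By \eqref{uG}, the contribution of
$\tilde G$ on the same set is at most
$C\beta^2e^{-\beta^2/3}([k]_-+\tau\kappa)=o(\tau\beta^4\eps/b^2)$. The contribution
of $B_\alpha$ is at most $Cs\,\tau\eps(1+\alpha\beta^2)=o(\tau\beta^4\eps/b^2)$.
The sum of the three cannot vanish, and this contradiction completes the proof.
\end{proof}

\begin{rem}
The order in \eqref{close} is optimal, since $f$ vanishes on $B_a$. For
$a\ll r\le\sqrt T$, \eqref{close} gives $f(B_r)\asymp\rho\,r^3T^{-3/2}$, which
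excludes both Kolmogorov--Zakharov spectra. If $S$ is isotropic, uniqueness shows
that $f$ is isotropic, so the setting of \cite{PNAO,POAN} is covered. We do not
treat states which are not even, nor the convergence of time dependent solutions
to $f$.
\end{rem}

\section{Maxwellian molecules}

The proof of Theorem \ref{coer} used the angular law of hard spheres in
\eqref{FH}. We end by showing that some restriction on the kernel is needed. Let
$Q_\gamma$ be the operator \eqref{Q} with $|v-w|$ replaced by $\gamma(\cos\theta)$.
Here $\theta$ is the angle between $\omega$ and $v-w$, and
$\int\gamma\dd\omega=1$. The collision frequency is now constant, so the analogue
of $d(f)$ carries no weight. In this section constants may depend on $\gamma$.

\begin{prop}
There are a continuous kernel $\gamma>0$, a number $s\in(0,2)$ and probability
densities $f_R$, which are not Maxwellians, such that for large $R$
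\[
\|Q_\gamma(f_R,f_R)\|\le CR^{-s}\inf_{u,T}\|f_R-M_{u,T}\| .
\]
\end{prop}

\begin{proof}
Let $Y\neq0$ be a real spherical harmonic of degree $4$, and define $h$ by
\[
\widehat h(\xi)=|\xi|^s\,Y(\xi/|\xi|)\,e^{-|\xi|^2/2}.
\]
Then $h(v)=h_0(|v|)Y(v/|v|)$ is real. A dyadic decomposition around $\xi=0$ gives
$|h|\le C\jb v^{-3-s}$. We use Bobylev's identity \cite{Bo88},
\[
\widehat{Q_\gamma(f,f)}(\xi)=\int\gamma\Big(\frac{\xi\cdot\omega}{|\xi|}\Big)
\widehat f(\xi^+)\widehat f(\xi^-)\dd\omega-\widehat f(\xi)\widehat f(0),
\qquad\xi^\pm=\frac{\xi\pm|\xi|\omega}2 .
\]
With the Funk--Hecke formula it gives $2Q_\gamma(M,h)=(\lambda(s)-1)h$, where
\[
\lambda(s)=\int\gamma(\cos\theta)\Big[\cos^s\tfrac\theta2\;P_4(\cos\tfrac\theta2)
+\sin^s\tfrac\theta2\;P_4(\sin\tfrac\theta2)\Big]\dd\omega .
\]
Since $|P_4|<1$ on $(-1,1)$, we have $\lambda(2)<1$. If $\gamma$ is concentrated
enough near $\theta=0$, then $\lambda(0)$ is close to $P_4(1)+P_4(0)=11/8$. We fix
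such a $\gamma$, and $s\in(0,2)$ with $\lambda(s)=1$.

Let $\delta=ce^{-R^2/2}$ with $c$ small, and $f_R=M+\delta h\one_{B_R}$. This is a
probability density. Since $Q_\gamma(M,h)=0$ and $Q_\gamma$ is bounded in total
variation,
\[
\|Q_\gamma(f_R,f_R)\|\le C\delta\int_{|v|>R}|h|\dd v+C\delta^2\le C\delta R^{-s}.
\]
On the other hand, suppose that $\|f_R-M_{u,T}\|\le\delta$. Then
$|u|+|T-1|\le C\delta$, and $\|M_{u,T}-M-\chi M\|\le C\delta^2$ for some
$\chi\in\cN$. The bounded function $h$ is orthogonal to $M$ and to $\chi M$.
Integrating it against $f_R-M_{u,T}$ gives $\|f_R-M_{u,T}\|\ge c\delta$ for large
$R$. So the infimum is at least $c\delta$, and the proposition follows.
\end{proof}

\end{document}
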